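\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Complete complex submanifolds of prescribed type]{Complete complex submanifolds of the ball with prescribed diffeomorphism or conformal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
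We prove that every connected closed complex submanifold $Z\subset\C^n$ of positive dimension and codimension contains a pseudoconvex Runge domain which is diffeomorphic to $Z$ and admits a complete proper holomorphic embedding into the unit ball of $\C^n$. In particular, for every $n\ge2$ the ball contains a complete closed complex hypersurface diffeomorphic to a ball. This answers a question of Alarc\'on, Globevnik, and L\'opez.

For curves the domain can be prescribed exactly: if a compact bordered Riemann surface embeds holomorphically in $\C^2$, then its interior, with the given complex structure, is a complete properly embedded curve in the ball of $\C^2$. This solves a problem of Alarc\'on and Globevnik.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We write $\D$ for the open unit disc in $\C$, and $\B=\B_n$ for the open unit ball in $\C^n$. An immersion into $\C^n$ is \emph{complete} if it maps every divergent path to a path of infinite length.

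The problem of finding complete bounded complex submanifolds of $\C^n$ goes back to Yang \cite{Yang}, and the first examples are due to Jones \cite{Jones}. When double points are allowed, or the codimension is large, the complex structure of the examples can be prescribed. Alarc\'on and Forstneri\v c \cite{AF13} showed that every bordered Riemann surface has a complete proper holomorphic immersion into $\B_2$ and such an embedding into $\B_3$. Drinovec Drnov\v sek \cite{DD} embedded bounded strictly pseudoconvex domains, completely and properly, into balls of large dimension.

Much less is known for embeddings in low codimension. Complete closed hypersurfaces of the ball were found by Alarc\'on and L\'opez \cite{AL} for $n=2$ and by Globevnik \cite{Glob} for all $n$, with no information on their topology. Alarc\'on, Globevnik, and L\'opez \cite[Theorem 1.1]{AGL} then proved that, given a closed complex hypersurface $Z\subset\C^n$ and a connected compact set $K\subset Z\cap\B$, \emph{some} pseudoconvex Runge domain $D\subset Z$ containing $K$ has a complete proper holomorphic embedding into $\B$. Their construction does not say what $D$ is.

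For curves the topological side of this matter is settled. Alarc\'on and Globevnik \cite{AG} realized every open orientable surface as a complete closed curve in $\B_2$, and Alarc\'on and Forstneri\v c \cite{AF20} foliated the ball by complete discs. Two problems were left open; see \cite{Survey} for a survey of the subject. First, a Runge domain in $\C^{n-1}$, $n\geq3$, may have very complicated topology, and \cite[Question 4.1]{AGL} asks whether a complete closed hypersurface of $\B_n$ can be homeomorphic, or even biholomorphic, to a ball. Second, no prescribed bordered Riemann surface other than the disc was known to admit a complete bounded embedding in $\C^2$; see \cite[Problem 1.5]{AG} and the introduction of \cite{AF24}.

Our first result determines $D$ up to diffeomorphism, in every dimension and codimension. The topology of $Z$ may be infinite.

\begin{theorem}\label{th:main}
Let $Z\subset\C^n$ be a connected closed complex submanifold with $1\le\dim Z<n$, let $K\subset Z\cap\B$ be compact, and let $\epsilon>0$. There is a pseudoconvex Runge domain $D\subset Z$ with the following properties:
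\begin{enumerate}[\rm (i)]
\item $K\subset D$.
\item There is a diffeomorphism $\theta\colon Z\to D$ which is the identity near $K$.
\item There is a complete proper holomorphic embedding $\psi\colon D\hookrightarrow\B$ with $|\psi(z)-z|<\epsilon$ for all $z\in K$.
\end{enumerate}
\end{theorem}

Taking for $Z$ a hyperplane, or a Stein manifold embedded by the theorem of Eliashberg--Gromov \cite{EG} and Sch\"urmann \cite{Sch}, we obtain the following.

\begin{corollary}\label{co:ball}
For every $n\ge2$, the ball $\B_n$ contains a complete closed complex hypersurface diffeomorphic to $\B_{n-1}$. Every connected Stein manifold of dimension $d\ge2$ is diffeomorphic to a complete closed complex submanifold of $\B_{[3d/2]+1}$.
\end{corollary}

This answers the topological part of \cite[Question 4.1]{AGL}. We do not settle the biholomorphic part; see Question \ref{qu:ball}. For curves, however, we do control the complex structure.

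\begin{theorem}\label{th:curves}
Let $M$ be a compact connected Riemann surface with nonempty smooth boundary $bM$, and let $f\colon M\hookrightarrow\B_2$ be a $\mathcal C^1$ embedding which is holomorphic on $\mathring M=M\setminus bM$. Then $f$ can be approximated, uniformly on compact subsets of $\mathring M$, by complete proper holomorphic embeddings $\mathring M\hookrightarrow\B_2$.
\end{theorem}

So, for $n=2$, the domain $D$ in \cite[Theorem 1.1]{AGL} can be \emph{any} smoothly bounded Runge domain with $K\subset D\Subset Z\cap\B_2$. Since a compact curve can be rescaled into the ball, Theorem \ref{th:curves} solves the second problem above. It is the counterpart for the ball of the theorem of Forstneri\v c and Wold \cite{FW09} on proper embeddings into $\C^2$, and has the same hypothesis. Using circle domains and plane cubics, we get:

\begin{corollary}\label{co:planar}
The interior of every compact bordered Riemann surface of genus $0$ or $1$ admits a complete proper holomorphic embedding into $\B_2$. In particular, so does every annulus of finite modulus.
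\end{corollary}

As in \cite{AGL}, completeness is obtained by making the submanifold avoid a labyrinth in the ball, an idea which originates in \cite{Glob}. We now describe what has to be added in order to control the domain.

Each automorphism which moves $Z$ off a piece of the labyrinth creates unwanted topology inside the ball. We remove it at the next step by bringing a much larger part of $Z$ into the ball. The Schwarz lemma forbids doing this for a given compact subset of $Z$, but it can be done for a diffeomorphic copy of that set.

\begin{theorem}[Pulling in]\label{th:pull}
Let $X\subset\C^n$ be a closed complex submanifold with $\dim X<n$, let $C\subset X$ be compact, and let $0<r<s$ and $\epsilon>0$. There are a holomorphic automorphism $\Phi\in\Aut(\C^n)$ and a diffeomorphism $\vartheta\colon X\to X$, equal to the identity near $X\cap r\cB$, such that
\[
|\Phi-\Id|<\epsilon\ \text{ on } r\cB\qquad\text{and}\qquad \Phi(\vartheta(C))\subset s\B .
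\]
\end{theorem}

This is proved in Section \ref{sec:pull} by shrinking $C$ onto totally real discs and pulling these in one at a time. The idea of trading a Stein manifold for a thin diffeomorphic copy comes from the work of Eliashberg (see \cite{CE}) and of Forstneri\v c and Slapar \cite{FS}; a version for curves is used in \cite{AG}.

In Theorem \ref{th:curves} no part of $M$ may be discarded, so the whole surface must stay in the ball throughout the construction. We attach a small normal disc to the curve at each boundary point, and stretch all these discs by one automorphism which hardly moves the curve. We need not send the boundary circles of the discs out of the ball. The following weaker property suffices.

\begin{definition}\label{def:cross}
A \emph{family of discs} is a smooth map $T\colon P\times\cD\to\C^2$, where $P$ is a finite union of circles, such that each $T(p,\cdot)$ is a holomorphic immersion on a neighborhood of $\cD$. A compact set $A\subset\C^2$ \emph{crosses} $T$ if there are $p\in P$ and a compact connected set $\Gamma\subset\cD$, containing $0$ and meeting $b\D$, such that $T(\{p\}\times\Gamma)\subset A$.
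\end{definition}

\begin{theorem}[Pushing out]\label{th:push}
Let $T$ be a family of discs, and let $E\subset\C^2$ be a compact polynomially convex set which does not cross $T$. Given $\epsilon>0$, there is $\Phi\in\Aut(\C^2)$ such that $|\Phi-\Id|<\epsilon$ on $E$ and $\cB$ does not cross $\Phi\circ T$.
\end{theorem}

The proof, in Section \ref{sec:push}, uses rapidly oscillating shears. Shears of high degree were used to embed planar domains by Globevnik and Stens\o nes \cite{GS}. In contrast with \cite{FW09,AF24}, no boundary point is exposed or sent to infinity.

We then let the boundary of the curve travel along the stretched discs. The new curve is a graph in a tubular neighborhood of the old one, so it is automatically embedded. From now on $M$ is a compact domain with real analytic boundary in an open Riemann surface, and a map is called holomorphic on a compact set if it is so on a neighborhood.

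\begin{theorem}[Selecting a graph]\label{th:graph}
Let $G\colon M\times\cD\to\C^2$ be a holomorphic immersion and let $0<a<1$. Assume that $|G(p,0)|<a$ for all $p\in bM$ and that $\cB$ does not cross $G|_{bM\times\cD}$. Given a compact set $K\subset\mathring M$ and $\epsilon>0$, there is a holomorphic function $h\colon M\to\D$ such that $|h|<\epsilon$ on $K$ and
\[
a<|G(p,h(p))|<1\quad\text{for all } p\in bM.
\]
\end{theorem}

This is an approximate Riemann--Hilbert problem of the kind used in \cite{FG,AF13}, except that the boundary data may jump as $p$ varies. It is solved in Section \ref{sec:graph}. Theorems \ref{th:main} and \ref{th:curves} are deduced in Section \ref{sec:main}.

\section{The Pulling In Theorem}\label{sec:pull}

We first recall four known facts. Here $\Sigma\subset\C^n$ is a compact smooth totally real submanifold, possibly with boundary, of real dimension less than $n$. We denote its inclusion by $\iota$, and $K\subset\C^n$ is a compact polynomially convex set. Isotopies are smooth and parametrized by $t\in[0,1]$.

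\begin{enumerate}[\rm (F1)]
\item \emph{The h-principle for totally real embeddings} (\cite[\S2.4.5]{Gromov}, \cite[\S19.4]{EM}). An isotopy of embeddings $\Sigma\to\C^n$ which starts at $\iota$ and is stationary near a closed subset of $\Sigma$ can be uniformly approximated by an isotopy of totally real embeddings with the same two properties.

\item \emph{Stability} (\cite{LW}; see also \cite[Section 4]{KW}). If $K\cup\Sigma$ is polynomially convex and $V$ is a neighborhood of $K$, then $K\cup g(\Sigma)$ is polynomially convex for every $g$ which equals $\iota$ on $\Sigma\cap V$ and is sufficiently $\mathcal C^1$-close to $\iota$.

\item \emph{Genericity} (\cite[Proposition 4.1]{KW}). Let $f_t$ be an isotopy of totally real embeddings with $f_t=\iota$ on $\Sigma\cap K$ and $f_t(\Sigma\setminus K)\cap K=\emptyset$, and let $V$ be an open neighborhood of $K$. There is an isotopy $g_t$, arbitrarily $\mathcal C^1$-close to $f_t$ and equal to $\iota$ on $\Sigma\cap K$, such that the polynomial hull of $K\cup g_t(\Sigma)$ lies in $V\cup g_t(\Sigma)$ for all $t$.

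\item \emph{Approximation} (\cite[Section 6]{KW}, extending \cite{FR,FL}). Let $g_t$ be an isotopy of totally real embeddings, with $g_0=\iota$, which extends by the identity to an isotopy of injective maps on the union of $\Sigma$ and a neighborhood of $K$. If $K\cup g_t(\Sigma)$ is polynomially convex for all $t$, then there are automorphisms of $\C^n$ arbitrarily close to $\Id$ on $K$ and to $g_1$ on $\Sigma$.
\end{enumerate}

Forstneri\v c and Wold \cite{FW15} combined these tools to move a totally real plane out of a ball. We use them in the opposite direction.

\begin{lemma}\label{lem:disc}
Assume that $K\subset s\B$ and that $K\cup\Sigma$ is polynomially convex. Given $\epsilon>0$, there is $\Theta\in\Aut(\C^n)$ with $|\Theta-\Id|<\epsilon$ on $K$ and $\Theta(\Sigma)\subset s\B$.
\end{lemma}

\begin{proof}
Choose $s_0<s_1<s_2<s$ with $K\subset s_0\B$, and put $\Sigma'=\Sigma\cap s_2\cB$. A radial isotopy of $\C^n$, stationary near $s_2\cB$, carries $\Sigma$ into $s\B$. By (F1) there is an isotopy of totally real embeddings $f_t$ such that
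\[
f_0=\iota,\quad f_1(\Sigma)\subset s\B,\quad f_t=\iota\text{ on }\Sigma',\quad |f_t|>\tfrac12(s_1+s_2)\text{ on }\Sigma\setminus\Sigma'.
\]
Apply (F3) to the set $s_0\cB$ and its neighborhood $s_1\B$ to get $g_t$, and put $\tilde g_t=\iota+g_t-f_t$. If $g_t$ is close enough to $f_t$, then $g_1(\Sigma)\subset s\B$, and $K\cup\tilde g_t(\Sigma)$ is polynomially convex by (F2). Moreover, $g_t$ and $\tilde g_t$ agree on $\Sigma'$ and both map $\Sigma\setminus\Sigma'$ out of $s_1\cB$, so
\begin{equation}\label{eq:same}
g_t(\Sigma)\cap s_1\cB=\tilde g_t(\Sigma)\cap s_1\cB .
\end{equation}

Let $Y_t$ be the polynomial hull of $K\cup g_t(\Sigma)$. By the choice of $g_t$ we have $Y_t\setminus s_1\B\subset g_t(\Sigma)$. Rossi's local maximum principle therefore shows that $Y_t\cap s_1\cB$ lies in the hull of $K\cup(g_t(\Sigma)\cap s_1\cB)$, and hence in $K\cup\tilde g_t(\Sigma)$. In view of \eqref{eq:same}, $Y_t=K\cup g_t(\Sigma)$ for every $t$.

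Finally, precede $g_t$ by the linear isotopy from $\iota$ to $g_0=\tilde g_0$. It preserves polynomial convexity of the union with $K$, again by (F2). The lemma follows from (F4).
\end{proof}

The other ingredient is the surrounding theorem of Cieliebak and Eliashberg \cite[Chapter 4 and Section 10.1]{CE}. They state it for functions with strongly pseudoconvex level sets; composing with a convex increasing function gives the form below. We call a smooth strongly plurisubharmonic Morse exhaustion function simply an \emph{exhaustion}.

\begin{enumerate}[\rm (F1)]\setcounter{enumi}{4}
\item Let $\rho$ be an exhaustion of a Stein manifold $X$, and let $a<c$ be regular values such that $\{a\le\rho\le c\}$ contains exactly one critical point. Let $\Sigma$ be the part in $\{\rho\ge a\}$ of its stable manifold, for the gradient of $\rho$ in the K\"ahler metric $dd^c\rho$. Then $\Sigma$ is a totally real closed disc, and for every neighborhood $U$ of $\{\rho\le a\}\cup\Sigma$ there is an exhaustion $\rho'$ with a regular value $a'$ such that:
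\begin{itemize}
\item $\{\rho\le a\}\cup\Sigma\subset\{\rho'<a'\}$ and $\{\rho'\le a'\}\subset U$;
\item $\{\rho\le c\}$ is a sublevel set of $\rho'$, and $\rho'$ has no critical points in $\{\rho\le c\}\setminus\{\rho'<a'\}$;
\item on $\{\rho\ge c\}$ we have $\rho'=\chi\circ\rho$ with $\chi'>0$.
\end{itemize}
\end{enumerate}

In particular, $\{\rho\le a\}\cup\Sigma$ is $\Ocal(X)$-convex, being an intersection of sublevel sets of exhaustions.

\begin{proof}[Proof of Theorem \ref{th:pull}]
We start with a standard remark: \emph{if $S\subset X$ is compact, $\Ocal(X)$-convex, and contains $X\cap r\cB$, then $r\cB\cup S$ is polynomially convex.} Indeed, a point $q\notin r\cB\cup X$ is separated from $r\cB\cup S$ by $g\ell^k$ for large $k$. Here $g$ is entire with $g|_X=0$ and $g(q)=1$, while $\ell$ is linear with $\ell(q)=1$ and $|\ell|<1$ on $r\cB$. So the hull lies in $r\cB\cup X$. By Rossi's principle, its part outside $r\cB$ lies in the hull of $S\cup(X\cap r\cB)=S$, which is $S$.

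Perturbing $|z|^2$ on $X$, we get an exhaustion $\rho_0$ with distinct critical values, and a regular value $a_0$, such that $X\cap r\cB\subset\{\rho_0<a_0\}$ and $\{\rho_0\le a_0\}\subset s\B$. Fix a regular sublevel set $W$ of $\rho_0$ whose interior contains $C\cup\{\rho_0\le a_0\}$. Consider triples $(\Phi,\rho,a)$, where $\Phi\in\Aut(\C^n)$ and $a$ is a regular value of an exhaustion $\rho$, such that:
\begin{enumerate}[\rm (a)]
\item $X\cap r\cB\subset\{\rho<a\}$, and $W=\{\rho\le b\}$ for a regular value $b>a$;
\item the critical points of $\rho$ in $W\setminus\{\rho\le a\}$ have distinct values;
\item $|\Phi-\Id|<\epsilon$ on $r\cB$, and $\Phi(r\cB\cup\{\rho\le a\})\subset s\B$.
\end{enumerate}
One such triple is $(\Id,\rho_0,a_0)$. Choose one for which the number of critical points in (b) is least. We claim that this number is zero.

Otherwise, take the lowest of these critical points, and let $\Sigma$ be its stable disc as in (F5), with $c<b$ just above the critical value. Its real dimension is at most $\dim X<n$. By the remark, the sets
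\[
K=\Phi(r\cB\cup\{\rho\le a\})\qquad\text{and}\qquad K\cup\Phi(\Sigma)
\]
are polynomially convex. Lemma \ref{lem:disc} gives $\Theta\in\Aut(\C^n)$ with $\Theta(\Phi(\Sigma))\subset s\B$, and so close to the identity on $K$ that $\Phi'=\Theta\circ\Phi$ still satisfies (c). Thus $\Phi'$ maps a neighborhood $U\subset\{\rho<c\}$ of $\{\rho\le a\}\cup\Sigma$ into $s\B$. Let $\rho'$ and $a'$ be given by (F5) for this $U$. The triple $(\Phi',\rho',a')$ satisfies (a)--(c) with one critical point fewer. This contradiction proves the claim.

Hence $\rho$ has no critical points in $\{a\le\rho\le b\}$. Multiply $-\nabla\rho$ by a nonnegative compactly supported function which equals $1$ on this set and vanishes near $X\cap r\cB$. At a large time, the flow of this vector field is a diffeomorphism $\vartheta$ of $X$ with $\vartheta(W)\subset\{\rho\le a\}$. Since $C\subset W$, condition (c) completes the proof.
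\end{proof}

\section{The Pushing Out Theorem}\label{sec:push}

Every sequence of continua (nonempty compact connected sets) in $\cD$ has a subsequence converging to a continuum in the Hausdorff metric. It follows that not crossing is an open condition:
\begin{equation}\label{eq:open}
\parbox{0.84\textwidth}{\emph{If $A$ does not cross $T$, then some compact neighborhood of $A$ crosses no family of discs sufficiently close to $T$ in the uniform norm.}}
\end{equation}

The key to Theorem \ref{th:push} is that a single shear makes the part of a polynomially convex set lying in a half-space irrelevant. Put
\[
S_k(z_1,z_2)=(z_1,\,z_2+e^{kz_1}),\qquad k\in\mathbb N.
\]
Note that $S_k\to\Id$ uniformly on compact subsets of $\{\Re z_1<0\}$.

\begin{lemma}\label{lem:cut}
Let $T$ be a family of discs such that the first component of $T(p,\cdot)$ is nonconstant for every $p$. Let $A\subset\C^2$ be compact and polynomially convex. If $A\cap\{\Re z_1\le0\}$ does not cross $T$, then $A$ does not cross $S_k\circ T$ for any large enough $k$.
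\end{lemma}

\begin{proof}
Suppose that, for infinitely many $k$, there are $p_k\in P$ and a continuum $\Gamma_k$ joining $0$ to $b\D$ such that, with $T(p_k,\cdot)=(x_k,y_k)$,
\begin{equation}\label{eq:inA}
(x_k,\,y_k+e^{kx_k})\in A\quad\text{on }\Gamma_k.
\end{equation}
Along a subsequence $p_k\to p$ and $\Gamma_k\to\Gamma$, a continuum joining $0$ to $b\D$. By hypothesis there is $\zeta_0\in\Gamma$ such that $(x,y):=T(p,\zeta_0)$ does not belong to $A\cap\{\Re z_1\le0\}$. Choose $\zeta_k\in\Gamma_k$ with $\zeta_k\to\zeta_0$. By \eqref{eq:inA} the numbers $e^{kx_k(\zeta_k)}$ are bounded, so $\Re x\le0$. Hence $(x,y)\notin A$.

The set $Q=\{t\in\C\colon (x,y+t)\in A\}$ is compact and does not contain $0$. Its complement is connected, because $A$ is polynomially convex. Joining $0$ to $\infty$ by an arc which misses $Q$, we find an open set $Q'\supset Q$ carrying a bounded continuous branch $L$ of the logarithm. Since $A$ is compact, there is a neighborhood $V$ of $(x,y)$ such that
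\[
(x',y')\in V\ \text{ and }\ (x',y'+t)\in A\quad\Longrightarrow\quad t\in Q'.
\]
Take a closed disc $N$ centered at $\zeta_0$, of radius less than $1/4$, such that $T(p_k,\cdot)$ maps $N\cap\cD$ into $V$ for large $k$. Let $\Gamma_k'$ be the component of $\Gamma_k\cap N$ containing $\zeta_k$. It meets $bN$, because $\Gamma_k$ is a continuum not contained in $N$.

By \eqref{eq:inA}, $e^{kx_k}\in Q'$ on $\Gamma_k'$. The function $kx_k-L(e^{kx_k})$ is continuous on $\Gamma_k'$ and takes values in $2\pi i\mathbb Z$, so it is constant. Consequently
\[
\operatorname{diam}x_k(\Gamma'_k)\le \frac2k\sup_{Q'}|L|\longrightarrow0 .
\]
A subsequence of $\Gamma_k'$ converges to a continuum joining $\zeta_0$ to $bN$, on which the first component of $T(p,\cdot)$ is constant. This contradicts the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:push}]
By \eqref{eq:open}, some compact neighborhood $E'$ of $E$ does not cross $T$. Since $E$ is polynomially convex, a point $q\notin E$ can be sent to any other point outside $E$ by an automorphism which is close to the identity on $E$; see \cite[Proposition 4.15.3]{Book}. Composing with a translation, we obtain $H=(H_1,H_2)\in\Aut(\C^2)$ with $\Re H_1<0$ on $E$ and $\Re H_1(q)>0$. By compactness there are $H^1,\dots,H^m\in\Aut(\C^2)$, with $\Re H^j_1<0$ on $E$, such that the sets $\{\Re H^j_1>0\}$ cover $\cB\setminus\mathring E'$. Put
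\[
A_j=\{z\in\cB\colon \Re H^l_1(z)\le0\text{ for all }l>j\},\qquad j=0,\dots,m.
\]
These sets are polynomially convex, and
\[
A_0\subset E',\qquad A_{j-1}=A_j\cap\{\Re H^j_1\le0\},\qquad A_m=\cB .
\]

We show by induction on $j$ that there are automorphisms $\Phi_j$, arbitrarily close to the identity on $E$, such that $A_j$ does not cross $\Phi_j\circ T$. For $j=0$ take the identity. Given $\Phi_{j-1}$, so close to the identity that $\Re H_1^j<0$ on $\Phi_{j-1}(E)$, put $T'=H^j\circ\Phi_{j-1}\circ T$. The set $H^j(A_j)\cap\{\Re z_1\le0\}$ does not cross $T'$.

The tangent directions of the discs $T'(p,\cdot)$ at $0$ form the image of a smooth map $P\to\mathbb{CP}^1$, which has measure zero. So there is a unitary map $R$, arbitrarily close to the identity, such that no disc of $R\circ T'$ has constant first component. By \eqref{eq:open}, Lemma \ref{lem:cut} applies to $R\circ T'$ and $H^j(A_j)$. Hence, for large $k$, the set $A_j$ does not cross $\Phi_j\circ T$, where
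\[
\Phi_j=(H^j)^{-1}\circ S_k\circ R\circ H^j\circ\Phi_{j-1}.
\]
If $R$ is close to the identity and $k$ is large, then $\Phi_j$ is as close as we wish to $\Phi_{j-1}$ on $E$. This completes the induction, and $\Phi=\Phi_m$ proves the theorem.
\end{proof}

\section{The Selecting a Graph Theorem}\label{sec:graph}

Assume the hypotheses of Theorem \ref{th:graph}. Put $u=|G|$ and fix $c\in(a,1)$. For $p\in bM$, let $\Delta_p$ be the component of $\{\zeta\in\D\colon u(p,\zeta)<c\}$ which contains $0$.

There is $\sigma<1$ with $\Delta_p\subset\sigma\D$ for all $p$. Otherwise, a limit of paths in the domains $\Delta_p$ would be a continuum along which $\cB$ crosses the family. It follows that $u(p,\cdot)=c$ on $b\Delta_p$. The function $u(p,\cdot)^2$ is strictly subharmonic, so $\Delta_p$ is simply connected. Let
\[
\varphi_p\colon\D\to\Delta_p,\qquad \varphi_p(0)=0,\quad\varphi_p'(0)>0,
\]
be the Riemann map. By the Schwarz lemma, $|\varphi_p(\zeta)|\le\sigma|\zeta|$.

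As $p$ varies, $\Delta_p$ may merge with other components of the sublevel set. Then $\varphi_p$ is not continuous in $p$ for the uniform norm on $\D$. It does, however, remain continuous on a sector, and this will be enough. For a closed arc $J\subset b\D$ we write $S(J)=\{t\zeta\colon 0\le t\le1,\ \zeta\in J\}$.

\begin{claim}\label{cl:sector}
For every $p_0\in bM$ there are a compact neighborhood $I\subset bM$ of $p_0$ and a nondegenerate closed arc $J\subset b\D$ such that $(p,\zeta)\mapsto\varphi_p(\zeta)$ extends to a continuous function on $I\times S(J)$.
\end{claim}

\begin{proof}
Every compact subset of $\Delta_{p_0}$ lies in $\Delta_p$ for $p$ near $p_0$. By strict subharmonicity, every point of $b\Delta_{p_0}$ is a limit of points where $u(p_0,\cdot)>c$, and each of these lies outside $\Delta_p$ for $p$ near $p_0$. Carath\'eodory's kernel theorem now shows that $\varphi_p(\zeta)$ is continuous on $bM\times\D$. It remains to treat a neighborhood of one point of $b\D$.

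The largest disc centered at $0$ in $\Delta_{p_0}$ touches $b\Delta_{p_0}$ at a point $\zeta_0\neq0$. By the Hopf lemma, $u(p_0,\cdot)$ has nonzero gradient at $\zeta_0$. As $u^2$ is real analytic on $bM\times\D$, the curves $\{u(p,\cdot)=c\}$ near $\zeta_0$ have regular parametrizations which are real analytic jointly with $p$. Complexifying them, we get injective holomorphic maps $\kappa_p\colon V\to\D$ on a fixed small disc $V$ centered at $0$. They depend continuously on $p$ near $p_0$, satisfy $\kappa_{p_0}(0)=\zeta_0$ and $|\kappa_p|\ge|\zeta_0|/2$, and $u(p,\kappa_p(w))-c$ has the sign of $-\Im w$.

Let $V^+=V\cap\{\Im w>0\}$. For $p$ near $p_0$ the connected set $\kappa_p(V^+)$ meets $\Delta_p$, and so lies in it. The function $\omega_p=\varphi_p^{-1}\circ\kappa_p$ on $V^+$ satisfies $|\zeta_0|/2\le|\omega_p|<1$, and $|\omega_p|\to1$ at the real axis. By Schwarz reflection, the $\omega_p$ extend to a uniformly bounded family of holomorphic functions on $V$, with $\{|\omega_p|<1\}=V^+$. In particular, $\omega_{p_0}'(0)\ne0$. By Vitali's theorem this family is continuous in $p$. So, for $p$ near $p_0$, the local inverses $\omega_p^{-1}$ exist on a fixed neighborhood of $\omega_{p_0}(0)\in b\D$ and depend continuously on $p$. There, $\kappa_p\circ\omega_p^{-1}$ extends $\varphi_p$.
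\end{proof}

\begin{proof}[Proof of Theorem \ref{th:graph}]
Cover $bM$ by the interiors of finitely many sets $I$ as in Claim \ref{cl:sector}, and shorten the corresponding arcs $J$ to a common length $\alpha\in(0,1)$. Choose pairwise disjoint collars of the components of $bM$, each with a conformal coordinate $z$ identifying it with an annulus $\{\varrho\le|z|\le1\}$, where $|z|=1$ on $bM$. We describe the construction on one collar and carry it out on all of them. Let $0<\eta<1$. Constants denoted by $C$ do not depend on $\eta$ or on any later choice.

Choose cyclically ordered points $p_1,\dots,p_l$ on the circle $|z|=1$, with indices taken modulo $l$. If they are dense enough, then:
\begin{enumerate}[\rm (P1)]
\item For each $i$ there is an arc $J_i$ of length $\alpha$ with $|\varphi_{p_{i+1}}-\varphi_{p_i}|<\eta$ on $S(J_i)$.
\item $|u(p,\cdot)-u(p_i,\cdot)|<\eta$ on $\cD$ whenever $p$ lies between $p_{i-2}$ and $p_{i+2}$.
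\end{enumerate}
Put $\phi_i(\zeta)=\varphi_{p_i}(\lambda\zeta)$ with $0<\lambda<1$. These maps are holomorphic on $\cD$ and also satisfy (P1). Since $\varphi_{p_i}\colon\D\to\Delta_{p_i}$ is proper, we may take $\lambda$ so close to $1$ that
\begin{enumerate}[\rm (P1)]\setcounter{enumi}{2}
\item $|u(p_i,\phi_i(\zeta))-c|<\eta$ for all $\zeta\in b\D$ and all $i$.
\end{enumerate}

For large $m\in\mathbb N$, choose an arc $\gamma_i$ of the circle, of length $\alpha/m$ and within distance $4\pi/m$ of $p_i$, which is mapped onto $J_i$ by $z\mapsto z^m$. Take a smooth partition of unity $\{\chi_i\}$ on the circle such that $\chi_i=1$ on the arc between $\gamma_{i-1}$ and $\gamma_i$, $\chi_i=0$ off the union of these three arcs, and $|\chi_i'|\le2m/\alpha$. Fix a smooth function $\beta\colon[\varrho,1]\to[0,1]$ equal to $0$ near $\varrho$ and to $1$ near $1$. Define
\[
g_m(z)=\beta(|z|)\sum_{i=1}^l\chi_i\Big(\frac z{|z|}\Big)\,\phi_i(z^m)
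\]
on the collars, and $g_m=0$ on the rest of $M$. Then $|g_m|\le\sigma$, and $g_m\to0$ uniformly on $K$. For $p\in bM$, (P1) shows that $g_m(p)$ is within $\eta$ of $\phi_i(p^m)$ for any $i$ with $\chi_i(p)>0$. So (P2) and (P3) give
\begin{equation}\label{eq:bdry}
|u(p,g_m(p))-c|\le C\eta,\qquad p\in bM.
\end{equation}

We now correct $g_m$ to a holomorphic function. The term of $\bar\partial g_m$ containing $\beta'$ tends to $0$ uniformly as $m\to\infty$. The remaining term is $\sum_i e_i\,d\bar z$, where $e_i$ is supported in $\{z/|z|\in\gamma_i\}$. There $\chi_i+\chi_{i+1}=1$ and $z^m\in S(J_i)$, so
\[
|e_i(z)|\le Cm\,|\phi_i(z^m)-\phi_{i+1}(z^m)|\le Cm\min\{\eta,2|z|^m\}\le Cm\sqrt{2\eta}\,|z|^{m/2}.
\]
The substitution $z=e^{w/m}$ carries the support of $e_i$ into a horizontal half-strip $\Pi\subset\{\Re w\le0\}$ of width $\alpha$. It yields $\int|e_i|\,dA\le C/m$ and
\[
\sup_{\xi}\int\frac{|e_i(z)|}{|z-\xi|}\,dA(z)\le C\sqrt\eta\,\sup_{w_0\in\C}\int_\Pi\frac{e^{\Re w/2}}{|w-w_0|}\,dA(w)\le C\sqrt\eta .
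\]
Solve $\bar\partial v_m=\bar\partial g_m$ on $\mathring M$ by integrating over $M$ against a Cauchy kernel of the ambient open Riemann surface \cite{BS}. On $M\times M$ this kernel is bounded by a constant times the inverse of the distance, and $v_m$ is continuous on $M$. As $m\to\infty$, the supports of the finitely many $e_i$ stay a positive distance apart. At a given point of $M$ we use the second estimate for the nearest support and the first estimate for all the others. This gives
\[
\limsup_{m\to\infty}\ \sup_M|v_m|\le C\sqrt\eta .
\]

Choose first $\eta$ small and then $m$ large. The function $h=g_m-v_m$ is continuous on $M$ and holomorphic on $\mathring M$. It satisfies $|h|<1$ on $M$ and $|h|<\epsilon$ on $K$, and by \eqref{eq:bdry} also $a<u(p,h(p))<1$ on $bM$. By Mergelyan's theorem we may take $h$ holomorphic on $M$ while keeping these strict inequalities.
\end{proof}

\section{Proof of the main results}\label{sec:main}

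We first record what we need from \cite{AGL}.

\begin{lemma}\label{lem:lab}
For $n\geq2$ and $0<s<r<1$ there is a compact set $\Lambda=\Lambda(s,r)\subset r\B\setminus s\cB$ with the following properties:
\begin{enumerate}[\rm (i)]
\item Every path from $s\cB$ to $\C^n\setminus r\B$ which misses $\Lambda$ has length at least $1$.
\item $s\cB\cup\Lambda$ is polynomially convex.
\item For every closed complex submanifold $X\subset\C^n$ with $\dim X<n$ there are automorphisms $\Phi$, arbitrarily close to $\Id$ on $s\cB$, with $\Phi(X)\cap\Lambda=\emptyset$.
\end{enumerate}
\end{lemma}

We shall also use the following consequence of Brouwer's fixed point theorem.
\begin{equation}\label{eq:preimage}
\parbox{0.84\textwidth}{\emph{If an injective continuous map $\Theta$ satisfies $|\Theta-\Id|\le\delta$ on the closed $\delta$-neighborhood of a set $A$, then $\Theta^{-1}(A)$ lies in that neighborhood.}}
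\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:lab}]
By \cite[Lemma 2.4]{AGL}, (i) holds for the union $\Lambda$ of a finite tidy collection of tangent balls $T_1,\dots,T_m$. Order them by the norms of their centers. Then each $T_j$ is a compact convex subset of a real hyperplane which misses the convex hull of $s\cB\cup T_1\cup\dots\cup T_{j-1}$. So (ii) follows from Kallin's lemma. Property (iii) follows from \eqref{eq:preimage} and $m$ applications of \cite[Lemma 3.1]{AGL}. That lemma moves $X$ off a compact subset of a real hyperplane, by an automorphism close to the identity on a given compact convex set missing the hyperplane. It is stated for hypersurfaces, but its proof uses only that $X$ is closed and misses some arbitrarily small translates of a given real segment.
\end{proof}

If $s_1<r_1<s_2<r_2<\cdots$ tend to $1$, then a divergent path in $\B$ crosses all but finitely many of the shells $r_j\B\setminus s_j\cB$. Hence:
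\begin{equation}\label{eq:complete}
\text{\emph{A proper embedding into $\B$ which misses every $\Lambda(s_j,r_j)$ is complete.}}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix radii $0<r_0<s_1<r_1<s_2<\cdots$ tending to $1$, with $K\subset r_0\B$, and put $\Lambda_j=\Lambda(s_j,r_j)$. Start with $\Psi_0=\Id$, $\theta_0=\Id_Z$, and $Z_0=K$. We construct automorphisms $\Psi_j=\Phi_j\circ\Psi_{j-1}$, diffeomorphisms $\theta_j$ of $Z$, and compact sets $Z_j$ exhausting $Z$. Writing $D_j=Z\cap\Psi_j^{-1}(r_j\cB)$, we require for $j\ge1$:
\begin{enumerate}
\item[(a$_j$)] $|\Phi_j-\Id|<\epsilon_j$ on $r_{j-1}\cB$.
\item[(b$_j$)] $\Psi_j(Z)\cap\Lambda_j=\emptyset$.
\item[(c$_j$)] $Z_{j-1}\subset\mathring Z_j$, and $\theta_j=\theta_{j-1}$ near $Z_{j-1}$.
\item[(d$_j$)] $D_{j-1}\subset\theta_j(Z_j)\subset D_j$.
\end{enumerate}
The number $\epsilon_j>0$ may be chosen arbitrarily small once step $j-1$ is done. Note that $\theta_0(Z_0)\subset D_0$.

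For step $j$, choose a compact set $Z_j$, as large as we please, whose interior contains $\theta_{j-1}^{-1}(D_{j-1})\supset Z_{j-1}$. Apply Theorem \ref{th:pull} with
\[
X=\Psi_{j-1}(Z),\qquad C=\Psi_{j-1}(\theta_{j-1}(Z_j)),\qquad r=r_{j-1},\qquad s=s_j,
\]
and call the resulting maps $\Phi'$ and $\vartheta$. The diffeomorphism $\Psi_{j-1}^{-1}\circ\vartheta\circ\Psi_{j-1}$ of $Z$ is the identity near $D_{j-1}$. Therefore
\[
\theta_j=\Psi_{j-1}^{-1}\circ\vartheta\circ\Psi_{j-1}\circ\theta_{j-1}
\]
satisfies (c$_j$) and the first inclusion in (d$_j$). Moreover, $\Phi'\circ\Psi_{j-1}$ maps $\theta_j(Z_j)$ into $s_j\B$. Lemma \ref{lem:lab}(iii) gives an automorphism $\Phi''$, close to the identity on $s_j\cB$, which moves $\Phi'(X)$ off $\Lambda_j$. If both approximations are close enough, then $\Phi_j=\Phi''\circ\Phi'$ satisfies (a$_j$), (b$_j$), and the second inclusion in (d$_j$).

If the $\epsilon_j$ decrease fast enough, then by \cite[Proposition 4.4.1]{Book} the $\Psi_j$ converge to a biholomorphic map
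\[
\Psi\colon\Omega=\bigcup_j\Psi_j^{-1}(r_j\cB)\longrightarrow\B .
\]
The sets in this union exhaust $\Omega$, and $|\Psi\circ\Psi_j^{-1}-\Id|\le2\epsilon_{j+1}$ on $r_j\cB$. We take $2\epsilon_1<\epsilon$. For $j\ge 1$ we take $2\epsilon_{j+1}$ smaller than the distance from $\Lambda_j$ to $\Psi_j(Z)\cup b(r_j\B)$. Put $D=Z\cap\Omega$ and $\psi=\Psi|_D$. Then $\psi$ is a proper holomorphic embedding into $\B$, and $|\psi-\Id|<\epsilon$ on $K$. By \eqref{eq:preimage}, applied to $\Psi\circ\Psi_j^{-1}$, it misses every $\Lambda_j$. So it is complete by \eqref{eq:complete}. This proves (i) and (iii).

By (c$_j$), the maps $\theta_j$ stabilize near each compact set. Their limit $\theta\colon Z\to Z$ is an injective local diffeomorphism, equal to the identity near $K$. By (d$_j$) its image is $\bigcup_jD_j=D$. This proves (ii) and shows that $D$ is connected. Finally, $D$ is exhausted by the $\Ocal(Z)$-convex compact sets $D_j$, so it is pseudoconvex and Runge in $Z$.
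\end{proof}

From now on $n=2$. The next lemma is the inductive step for Theorem \ref{th:curves}.

\begin{lemma}\label{lem:step}
Let $0<r<s<r'<1$, let $K\subset\mathring M$ be compact, and let $f\colon M\hookrightarrow s\B$ be a holomorphic embedding with $|f|>r$ on $M\setminus\mathring K$. Given $\epsilon>0$, there is a holomorphic embedding $\tilde f\colon M\hookrightarrow\B$ such that:
\begin{enumerate}[\rm (i)]
\item $|\tilde f-f|<\epsilon$ on $K$.
\item $|\tilde f|>r$ on $M\setminus\mathring K$, and $|\tilde f|>r'$ on $bM$.
\item $\tilde f(M)$ misses $\Lambda=\Lambda(s,r')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_0=r\cB\cup f(bM)$, and let $Y\subset s\B$ be its polynomial hull. It contains $f(M)$. Since $Y_0$ is the union of a polynomially convex set and finitely many smooth curves, Stolzenberg's theorem \cite{Stol} says that $Y\setminus Y_0$ is empty or a one-dimensional analytic subset of $\C^2\setminus Y_0$. Hence only countably many affine complex lines have a nonempty relatively open piece in $Y\setminus Y_0$. Call these lines exceptional.

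The normal bundle of $f$ is trivial, so there is a holomorphic map $v\colon M\to\C^2$ which is everywhere transverse to $f$. We can arrange that none of the lines $f(p)+\C v(p)$, $p\in bM$, is exceptional. Indeed, an exceptional line either contains $f(M)$, and then is not transverse to it, or meets $f(bM)$ in a finite set. So only countably many pairs of a point and a direction must be avoided, and it suffices to add a small generic constant vector to $v$. After multiplying $v$ by a small number, the map
\[
F(z,\zeta)=f(z)+\zeta v(z)
\]
is an injective holomorphic immersion near $M\times\cD$, and
\begin{equation}\label{eq:tube}
F(M\times\cD)\subset s\B,\qquad |F|>r\ \text{ on }(M\setminus\mathring K)\times\cD .
\end{equation}

The set $Y\cup\Lambda$ is polynomially convex, by Lemma \ref{lem:lab}(ii) and the Oka--Weil theorem. It does not cross the family $T=F|_{bM\times\cD}$. To see this, fix $p\in bM$. The disc $T(p,\cdot)$ misses $\Lambda$, and it meets $Y_0$ only at $\zeta=0$. The preimage of $Y$ in the punctured disc is therefore an analytic set, which is discrete because the line is not exceptional. So the preimage of $Y\cup\Lambda$ is countable and contains no nondegenerate continuum.

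By \eqref{eq:open}, some compact polynomially convex neighborhood $E$ of $Y\cup\Lambda$ does not cross $T$. Theorem \ref{th:push} gives $\Phi\in\Aut(\C^2)$, as close as we wish to the identity on $E$, such that $\cB$ does not cross $\Phi\circ T$. Put $G=\Phi\circ F$. Since $f(M)\subset E$, we may assume that $|G(\cdot,0)-f|<\epsilon/2$ and $|G(\cdot,0)|<s$ on $M$. Since $E$ is a neighborhood of $r\cB\cup\Lambda$, \eqref{eq:preimage} and \eqref{eq:tube} let us also assume that
\begin{equation}\label{eq:G}
G(M\times\cD)\cap\Lambda=\emptyset,\qquad |G|>r\ \text{ on }(M\setminus\mathring K)\times\cD .
\end{equation}

Let $h$ be given by Theorem \ref{th:graph} with $a=r'$, and put $\tilde f(z)=G(z,h(z))$. This is an embedding because $G$ is one. We have $r'<|\tilde f|<1$ on $bM$, so $\tilde f(M)\subset\B$ by the maximum principle. Condition (i) holds if $h$ is small enough on $K$. The remaining conditions follow from \eqref{eq:G}.
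\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curves}]
Passing to the double of $M$, we may regard $M$ as a domain with real analytic boundary in an open Riemann surface. By Mergelyan approximation in the $\mathcal C^1$ norm and a small translation, we may assume that $f_0=f$ is a holomorphic embedding of $M$ with $|f_0|>r_0$ on $bM$, for some $r_0>0$. Let a compact set $K\subset\mathring M$ and $\epsilon>0$ be given.

Suppose that we have a holomorphic embedding $f_j\colon M\hookrightarrow\B$ with $|f_j|>r_j$ on $bM$. Choose a compact set $K_j\subset\mathring M$ such that $|f_j|>r_j$ on $M\setminus\mathring K_j$. We take these sets so that $K\subset K_0$, $K_{j-1}\subset\mathring K_j$, and $\bigcup_jK_j=\mathring M$. Choose
\[
\max_M|f_j|<s_{j+1}<r_{j+1}<1,\qquad r_{j+1}>1-2^{-j-1}.
\]
Lemma \ref{lem:step} gives a holomorphic embedding $f_{j+1}\colon M\hookrightarrow\B$, as close as we wish to $f_j$ on $K_j$, which misses $\Lambda_{j+1}=\Lambda(s_{j+1},r_{j+1})$. It satisfies $|f_{j+1}|>r_j$ on $M\setminus\mathring K_j$ and $|f_{j+1}|>r_{j+1}$ on $bM$, so the induction continues.

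For $j\ge1$, the map $f_j$ has the following properties:
\begin{itemize}
\item it is an injective immersion on $K_{j-1}$;
\item it maps $K_j$ into $\B\setminus\Lambda_j$;
\item its norm exceeds $r_{j-1}$ on $K_j\setminus\mathring K_{j-1}$.
\end{itemize}
They persist for holomorphic maps uniformly close to $f_j$ on $K_j$. So, if the successive approximations are close enough, the $f_j$ converge to a holomorphic map $\psi\colon\mathring M\to\B$ which has all these properties for all $j$, and $|\psi-f|<\epsilon$ on $K$. Then $\psi$ is an injective immersion, and $|\psi|>r_j$ on $\mathring M\setminus K_j$ for every $j$. Thus $\psi$ is a proper embedding. It misses $\Lambda_j$ on $K_j$, and also outside $K_j$ because $\Lambda_j\subset r_j\B$. By \eqref{eq:complete}, $\psi$ is complete.
\end{proof}

Theorem \ref{th:graph} has no analogue when $\dim M\ge2$, since every nonempty level set of a holomorphic function then reaches $bM$. Our methods therefore leave open the remaining part of \cite[Question 4.1]{AGL}.

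\begin{question}\label{qu:ball}
For $n\ge3$, can the hypersurface in Corollary \ref{co:ball} be chosen biholomorphic, and not only diffeomorphic, to $\B_{n-1}$?
\end{question}

\end{document}
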